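\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cam}{\widetilde{X}}
\newcommand{\Higgs}{\mathcal{H}iggs}
\newcommand{\Tors}{\mathcal{T}ors}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cTd}{\check{\mathcal{T}}}
\newcommand{\cMd}{\check{\mathcal{M}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\rig}{/\!\!/}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Disc}{Disc}
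\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[The Poincar\'e line bundle and the scaling action]
{The Poincar\'e line bundle on Hitchin fibers and the scaling action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Langlands duality for Hitchin fibers}
Fix a smooth connected projective curve $X$ of genus $g\geq 2$ over an
algebraically closed field $k$ of characteristic zero. Fix also a line bundle
$L$ on $X$ of degree $l>2g$, a square root of $L$, and a pair $G,\check G$ of
Langlands dual connected reductive groups. The stacks $\Higgs_G$ and
$\Higgs_{\check G}$ of $L$-valued Higgs bundles fiber over a common Hitchin
base $H$, whose points define cameral covers $\cam\to X$. The classical limit
of geometric Langlands duality predicts an equivalence
\[
\QCoh(\Higgs_G(\cam))\simeq\QCoh(\Higgs_{\check G}(\cam))
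\]
between corresponding fibers. Donagi and Pantev \cite{DP} and Chen and Zhu
\cite{CZ} proved it for smooth $\cam$. Arinkin \cite{A2} proved it for $GL_n$
and integral spectral curves. For recent progress in type $A$ see
\cite{Toda}, and for a local version see \cite{DFP}.

For arbitrary $G$ and integral $\cam$, Li \cite{Li} obtained a part of this
equivalence, extending \cite{A1}. The regular locus of $\Higgs_G(\cam)$ is the
stack $\Tors(J_{G,\cam})$ of torsors under the regular centralizer. Li
constructed a Poincar\'e line bundle $\cP_G$ on
$\Tors(J_{G,\cam})\times\Higgs_{\check G}(\cam)$, computed its cohomology, and
deduced that its Fourier--Mukai functor is fully faithful. This article gives
a short proof of these results. It treats all reductive groups at once and
needs no explicit description of any singular Hitchin fiber.

\subsection{Summary of the argument}
Take the neutral components of the two stacks over a point $a\in H$ and remove
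the central automorphisms. This leaves an algebraic group $P_a$ and a proper
Deligne--Mumford stack $\check M_a$ of the same dimension $n$. The main
difficulty is to show that the tangent map
\[
\kappa_a\colon\Lie P_a\longrightarrow H^1(\check M_a,\cO)
\]
of the Poincar\'e bundle stays injective when the cameral cover becomes
singular. In \cite{Li} this is done by describing the fibers over nodal covers
as pushouts, computing the first direct image of the structure sheaf, and
following the Poincar\'e bundle through the gluing.

We take the $n$-th cup power of $\kappa_a$ instead. By Serre duality it is a
number. As $a$ varies, this number is a polynomial on $H$ which is invariant
under scaling. It is therefore constant, and it is nonzero for smooth covers.
This is Proposition~\ref{tangent}. The support estimate for the direct image
of $\cP_G$ then follows from general properties of Picard schemes, and we
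obtain the two main theorems of \cite{Li}.

\begin{theorem}\label{main}
Suppose that $\cam$ is integral. Put $z=\dim Z(G)$ and
$d=\dim\Higgs_{G/Z(G)}(\cam)$. Write $p_1,p_2$ for the projections of
$\Tors(J_{G,\cam})\times\Higgs_{\check G}(\cam)$ and
$e\colon\Spec k\to\Tors(J_{G,\cam})$ for the unit. Then
\[
Rp_{1*}\cP_G\simeq e_*(k)[-d-zg].
\]
\end{theorem}

\begin{theorem}\label{faithful}
For integral $\cam$, the following functor is fully faithful:
\[
\Phi\colon\QCoh(\Tors(J_{G,\cam}))\to\QCoh(\Higgs_{\check G}(\cam)),
\qquad \mathcal G\mapsto Rp_{2*}(p_1^*\mathcal G\otimes\cP_G).
\]
\end{theorem}

Like \cite{Li}, we start from the basic geometry of the Hitchin fibration and
the duality for smooth covers. No result of \cite{Li} is used in the proofs.
Besides the nodal analysis, we dispense with descent along the Abel--Jacobi
and norm maps, with the smoothness of the relative Picard scheme, and with the
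comparison of Poincar\'e bundles for isogenous groups. The bound on the
codimension of the $\delta$-strata, which is a standing hypothesis in
\cite[\S4.2]{Li}, is proved here.

The plan of bounding the support by means of translations and then applying
commutative algebra is Arinkin's \cite{A1}, and goes back to Mumford
\cite[\S13]{Mum}. It is followed in \cite{Li} and by Arinkin and Fedorov
\cite{AF}. The latter prove analogues of both theorems for the universal
bundle over $\Pic^\tau$ of a degenerate abelian scheme. They leave the
comparison with the dual Hitchin system as an expectation \cite[\S2.3]{AF},
and we do not use their theorem. The identification of the top direct image of
$\cO$ with the determinant of a Lie algebra occurs in both \cite{AF} and
\cite{Li}. The step that appears to be new is the scaling argument, together
with its use before the support estimate rather than after it.

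\subsection{Organization of the article}
Section~\ref{review} states the facts about Higgs bundles that we quote.
Section~\ref{poincare} constructs $\cP_G$ and proves the theorems. The two
appendices contain dimension estimates on the Hitchin base, and do not depend
on Section~\ref{poincare}.

\subsection{Notation}
We write $T$, $\mathfrak t$, $W$, $R$, $Z$ for the maximal torus, its Lie
algebra, the Weyl group, the roots and the center of $G$, and
$\mathfrak c=\Spec k[\mathfrak t]^W$. A check marks the same objects for
$\check G$. A nondegenerate invariant form identifies $\mathfrak g$ with
$\mathfrak g^*$ and $\mathfrak t$ with $\check{\mathfrak t}$. It thus
identifies the Hitchin bases and the cameral covers of the two groups.
Character groups are denoted by $X^*$. The category $\QCoh$ is the unbounded
derived category, and derived direct image is the right adjoint of pullback.

\section{Background on Higgs bundles}\label{review}
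Everything in this section applies to $\check G$ as well as to $G$. Our main
reference is \cite{Ngo}. It is written over a field of large characteristic,
but the geometric statements quoted from it hold over $k$ with the same proofs.

\subsection{The Hitchin fibration}
Homogeneous generators of $k[\mathfrak t]^W$, of degrees $d_i\geq1$, identify
the twist $\mathfrak c^L$ with $\bigoplus L^{d_i}$, and
$H=H^0(X,\mathfrak c^L)$. The cameral cover $\pi\colon\cam_a\to X$ is the
pullback of $\mathfrak t\otimes L\to\mathfrak c^L$ along $a\in H$. The product
of all roots is a function $\Disc$ on $\mathfrak c$ with reduced zero scheme.
The curve $\cam_a$ is smooth above every point where $\Disc(a)$ vanishes to
order at most one \cite[\S\S1.10, 4.7]{Ngo}.

Let $H^\circ\subset H$ be the dense open set where $\Disc(a)$ has only simple
zeros. Let $B\subset H$ be the open set where $\cam_a$ is geometrically
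integral. By Lemma~\ref{big}, $B$ contains $H^\circ$ and $H\setminus B$ has
codimension at least two. Let $h\colon\cM\to B$ be the restriction of
$\Higgs_G$ to $B$. All Higgs bundles in $\cM$ are stable. The center $Z$ acts
on each of them, and $\cM\rig Z$ denotes the rigidification, over which $\cM$
is a $Z$-gerbe.

\begin{proposition}[{\cite[\S II]{Fal},
\cite[\S\S4.11, 4.14, 4.16, 6.1]{Ngo}}]\label{hitchin}\leavevmode
\begin{enumerate}
\item The stack $\cM$ is smooth over $k$, and $h$ is flat with reduced
geometric fibers.
\item Every connected component of $\cM\rig Z$ is a Deligne--Mumford stack,
proper over $B$, whose coarse space is projective over $B$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{quotient}
A central isogeny $G'\to G$ with kernel $C$ makes the rigidified stack of $G'$
an $H^1(X,C)$-torsor over a union of components of $\cM\rig Z$. This reduces
(2) to semisimple groups and tori. If $[G',G']$ is simply connected, the
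rigidified stack of $G'$ is a scheme, because automorphism groups lie in
$(T')^W=Z(G')$ \cite[\S4.11]{Ngo}. So the component of $\cM\rig Z$ containing
the Kostant section is the quotient of a projective $B$-scheme by a finite
group. Base change and Grothendieck duality hold for it by taking invariants.
\end{remark}

\subsection{Regular centralizers}
The regular centralizer $J_a=J_{G,\cam_a}$ is the open subgroup scheme of
$\pi_*(T\times\cam_a)^W$ formed by the sections $t$ such that, for each root
$\alpha$, one has $\alpha(t)=1$ at the fixed points of the reflection
$s_\alpha$ (\cite{DG}, \cite[\S2.4]{Ngo}). Let $\cT\to B$ be the Picard stack
whose fiber $\cT_a$ classifies $J_a$-torsors on $X$.

\begin{proposition}[{\cite[\S\S4.3, 4.7, 4.10, 4.11, 4.13, 4.16]{Ngo}}]
\label{centralizer}
Let $a$ be a geometric point of $B$.
\begin{enumerate}
\item The stack $\cT$ is smooth over $B$ and acts on $\cM$. Acting on the
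Kostant section identifies $\cT$ with an open substack of $\cM$, which is
dense in every fiber and equals $\cM$ over $H^\circ$.
\item We have $H^0(X,J_a)=Z$ and $(\Lie J_a)^*\otimes L\simeq\mathfrak c^L$.
\item If every reflection in $W$ fixes a smooth point of $\cam_a$, then
$\pi_0(\cT_a)\simeq X^*(\check Z)$.
\end{enumerate}
\end{proposition}

Part (3) is a case of \cite[Proposition 4.10.3]{Ngo}. That result describes
the Cartier dual of $\pi_0(\cT_a)$ as the group of monodromy-invariant
$s\in\check T$ such that the Weyl group of the connected centralizer of $s$
contains all local monodromy. In (3) the local monodromy generates $W$, so the
condition says that $s$ is central.

\subsection{Duality for smooth cameral covers}

\begin{theorem}[{\cite{DP}, \cite[Theorem 1.2.1]{CZ}}]\label{smooth}
There is a biextension $\cP^\circ$ of $(\cT\times_B\cTd)|_{H^\circ}$ by $\Gm$
which identifies each factor with the dual Picard stack of the other. In
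particular:
\begin{enumerate}
\item For $a\in H^\circ$, the character by which $\check Z$ acts on
$\cP^\circ|_{\theta\times\cTd_a}$, for $\theta\in\cT_a$, defines an
isomorphism $\pi_0(\cT_a)\simeq X^*(\check Z)$. In the same way
$\pi_0(\cTd_a)\simeq X^*(Z)$.
\item On the neutral components, $\cP^\circ$ is the pullback of the Poincar\'e
bundle of their rigidifications, which are dual abelian schemes.
\end{enumerate}
\end{theorem}

By (1), the connected components of $\cT|_{H^\circ}$ are indexed by
$\mu\in X^*(\check Z)$. This stack is open and dense in the smooth stack
$\cM$, so the same set indexes the components $\cM^\mu$ of $\cM$. Put
$\cT^\mu=\cT\cap\cM^\mu$. By density, the action of $\cT$ on $\cM$ adds
indices. By properness and Zariski's connectedness theorem, the geometric
fibers of $\cM^\mu\to B$ are nonempty and connected. Those of $\cT^\mu$ are
therefore nonempty, though they can be disconnected. Define $\cMd^\gamma$ and
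$\cTd^\gamma$ for $\gamma\in X^*(Z)$ in the same way, and set
\[
P=\cT^0\rig Z\ \subset\ M=\cM^0\rig Z,\qquad
\check P=\cTd^0\rig\check Z\ \subset\ \check M=\cMd^0\rig\check Z .
\]

The open substacks $P$ and $\check P$ have trivial stabilizers. So they are
smooth quasi-projective commutative group schemes over $B$. Let $\mathfrak p$
and $\check{\mathfrak p}$ be their Lie algebras, and let $q\colon\cam\to B$ be
the universal cameral curve. Since $\Lie J=(\pi_*\cO\otimes\mathfrak t)^W$, we
have
\begin{equation}\label{lie}
\mathfrak p=(R^1q_*\cO\otimes\mathfrak t)^W\simeq
(R^1q_*\cO\otimes\check{\mathfrak t})^W=\check{\mathfrak p}.
\end{equation}
Splitting $\mathfrak t^W$ off $\mathfrak t$ shows that the rank of these
bundles is
\[
n=d+zg .
\]

\section{The Poincar\'e line bundle}\label{poincare}
We define $\cP_G$ in Subsection~\ref{construction} and prove the key
injectivity statement in Subsection~\ref{scaling}. The cohomology is computed
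on the neutral components in Subsection~\ref{cohomology}, and the remaining
components are reached by translation in Subsection~\ref{end}.

\subsection{Construction of the line bundle}\label{construction}

\begin{lemma}\label{extension}
Let $\cY$ be the fiber product over $B$ of $\cMd$ with finitely many copies of
$\cT$ and $\cTd$. Then the restriction $\Pic(\cY)\to\Pic(\cY|_{H^\circ})$ is
bijective.
\end{lemma}

\begin{proof}
Let $U\subset B$ be the open set of Lemma~\ref{big}, and let $a$ be a
geometric point of $U$. The index map $\pi_0(\cT_a)\to X^*(\check Z)$ is a
surjective homomorphism. By Proposition~\ref{centralizer}(3) its source and
target are isomorphic finitely generated abelian groups, so it is bijective.
Hence each $\cT^\mu_a$ is integral, and so is $\cM^\mu_a$. The same holds for
$\check G$. Thus $\cY$ is a disjoint union of stacks $\cY'$ which are smooth
and of finite type over $k$, flat over $B$, and have geometrically integral
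fibers over $U$.

Since $\cY'$ is smooth, line bundles extend from any open substack. A line
bundle which is trivial over $H^\circ$ is the bundle of a divisor lying over
$B\setminus H^\circ$. Let $D$ be a prime component of this divisor. By
flatness $D$ dominates a hypersurface $\{f=0\}$, where $f$ is an irreducible
polynomial on $H$. The generic point of the hypersurface lies in $U$, so the
fiber of $\cY'$ there is integral. Every component of the divisor of $f$ on
$\cY'$ meets this fiber, again by flatness. Hence that divisor is $D$, and $D$
is principal.
\end{proof}

\begin{definition}
The Poincar\'e line bundle $\cP_G$ is the line bundle on $\cT\times_B\cMd$,
unique up to isomorphism, which extends $\cP^\circ$.
\end{definition}

The bundle of \cite[\S4.1]{Li} is also defined on $\cT\times_B\cMd$, and by
construction it is the bundle of \cite{CZ} over $H^\circ$. By uniqueness it is
our $\cP_G$. We use only the properties of $\cP^\circ$ stated in
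Theorem~\ref{smooth}, so sign conventions play no role.

Write $\cP=\cP_G$. Since $\cP^\circ$ is a biextension, Lemma~\ref{extension}
gives isomorphisms of line bundles
\begin{align}
\cP_{\theta+\theta',\,m}&\simeq\cP_{\theta,m}\otimes\cP_{\theta',m}
&&\text{on }\cT\times_B\cT\times_B\cMd,\label{add}\\
\cP_{\theta,\,\xi\cdot m}&\simeq\cP_{\theta,\xi}\otimes\cP_{\theta,m}
&&\text{on }\cT\times_B\cTd\times_B\cMd,\label{act}
\end{align}
where the subscripts indicate pullbacks. No compatibility between these
isomorphisms will be needed. By \eqref{add}, $\cP$ is trivial along the unit
section of $\cT$.

On $\cT^\mu\times_B\cMd^\gamma$ the group $\check Z$ acts on $\cP$ by $\mu$,
and $Z$ acts by $\gamma$, because this is so over $H^\circ$. In particular
$\cP$ descends to $P\times_B\check M$, and so do \eqref{add} and \eqref{act}.
We keep the name $\cP$ for the descended bundle, and write $\cP_\theta$ for
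its restriction to $\theta\times\check M_a$.

\subsection{The tangent map}\label{scaling}
Write $h\colon\check M\to B$ for the projection. It is a flat morphism between
smooth stacks, so its dualizing sheaf is a line bundle. Invariant differential
forms identify this bundle with $h^*(\det\check{\mathfrak p})^{-1}$ on
$\check P$. The complement of $\check P$ has codimension at least two by
Proposition~\ref{centralizer}(1). Hence
\begin{equation}\label{omega}
\omega_{\check M/B}\simeq h^*(\det\check{\mathfrak p})^{-1}.
\end{equation}

Restricting $\cP$ to the first-order neighborhood of the unit section of $P$
gives a class in $H^1(\check M,h^*\mathfrak p^*)$, and so a map
$\kappa\colon\mathfrak p\to R^1h_*\cO$. On the fiber over a geometric point
$a$, the same class gives the Kodaira--Spencer map
$\kappa_a\colon\Lie P_a\to H^1(\check M_a,\cO)$ of the family $\cP_\theta$ at
$\theta=0$.

\begin{proposition}\label{tangent}
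The map $\kappa_a$ is injective for every geometric point $a$ of $B$.
\end{proposition}

\begin{proof}
Consider the composite
\begin{equation}\label{composite}
\det\mathfrak p\xrightarrow{\ \kappa\cup\dots\cup\kappa\ }R^nh_*\cO
\xrightarrow{\ \mathrm{tr}\ }\det\check{\mathfrak p}
\xrightarrow{\ \sim\ }\det\mathfrak p ,
\end{equation}
where the trace map comes from \eqref{omega} and the last map from
\eqref{lie}. It is multiplication by a regular function $f$ on $B$. Since
$H\setminus B$ has codimension at least two, $f$ is a polynomial on $H$.

Over $H^\circ$ the stack $\check M=\check P$ is an abelian scheme, and
$\kappa$ is the differential of the isomorphism
$\lambda\colon P\to\check P^\vee$ of Theorem~\ref{smooth}(2). All three maps
in \eqref{composite} are isomorphisms there, so $f\neq0$.

Scaling $\mathfrak t$ gives an action of $\Gm$ on $H$ with positive weights
$d_i$. It preserves $H^\circ$ and lifts to the universal cameral cover, hence
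to the group schemes $P$ and $\check P$. The isomorphism \eqref{lie} is
equivariant. Over $H^\circ$ the trace is equivariant, being canonically
attached to the abelian scheme $\check P$. The isomorphism $\lambda$ is
equivariant as well. Indeed, $t\lambda t^{-1}$ and $\lambda$ are homomorphisms
of abelian schemes over the connected base $\Gm\times H^\circ$ which agree for
$t=1$, so they agree everywhere by rigidity \cite[\S6.1]{GIT}. Thus $f$ is
$\Gm$-invariant, and so it is a nonzero constant.

The top direct image $R^nh_*\cO$ commutes with base change. Therefore
\[
\kappa_a(v_1)\cup\dots\cup\kappa_a(v_n)\neq0
\quad\text{in } H^n(\check M_a,\cO)
\]
for every basis $v_1,\dots,v_n$ of $\Lie P_a$. Any nonzero vector belongs to a
basis, so $\kappa_a$ is injective.
\end{proof}

\subsection{Cohomology on the neutral components}\label{cohomology}
The goal of this subsection is the following statement about the whole family.

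\begin{proposition}\label{neutral}
For $p_1\colon P\times_B\check M\to P$ we have $Rp_{1*}\cP\simeq e_*\ell[-n]$,
where $e\colon B\to P$ is the unit section and $\ell$ is a line bundle on $B$.
\end{proposition}

We first look at a single fiber. Let $\delta(a)$ be the dimension of the
largest connected affine subgroup of the geometric fiber of $P$ at $a$.

\begin{lemma}\label{support}
Let $a$ be a point of $B$ with values in an uncountable algebraically closed
field.
\begin{enumerate}
\item There are only finitely many $\theta\in P_a$ with
$H^n(\check M_a,\cP_\theta)\neq0$.
\item The closed set $S_a=\{\theta\in P_a: H^*(\check M_a,\cP_\theta)\neq0\}$
has dimension at most $\delta(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the coarse space of $\check M_a$. It is a reduced connected
projective scheme containing $\check P_a$ as a dense open set. Some power
$\cP^N$ with $N>0$ descends to $P_a\times Y$. By \eqref{add} it defines a
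homomorphism $\rho\colon P_a\to\Pic_Y$. The differential of $\rho$ is
$N\kappa_a$, so $\ker\rho$ is finite by Proposition~\ref{tangent}.

(1) By \eqref{omega} and Serre duality, $H^n(\check M_a,\cP_\theta)\neq0$
means that $\cP_\theta^{-1}$ has a nonzero section $s$. Since $\check M_a$ is
reduced, $s^N$ is a nonzero section of $\rho(\theta)^{-1}$. This bundle is
numerically trivial, because $P_a$ has finitely many components. So on each
irreducible component of $Y$ the section vanishes either everywhere or
nowhere. As $Y$ is connected, it vanishes nowhere, and $\theta\in\ker\rho$.

(2) Let $\nu\colon Y'\to Y$ be the normalization, and put
$\rho'=\nu^*\circ\rho$. For a surjective morphism of proper schemes over a
field, pullback is an affine morphism of Picard schemes
\cite[Exp.~XII, \S1]{SGA6}. Hence $\ker\rho'$ is affine, and its dimension is
at most $\delta(a)$. It suffices to show that $\rho'(S_a)$ is finite.

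Take $\theta\in S_a$ and a nonzero group $V=H^i(\check M_a,\cP_\theta)$. Let
$Q$ be the restriction of $\cP_\theta$ to $\check P_a$. By \eqref{act}, the
automorphism $(\xi,m)\mapsto(\xi,\xi\cdot m)$ of $\check P_a\times\check M_a$
pulls $\cO\boxtimes\cP_\theta$ back to $Q\boxtimes\cP_\theta$. Pushing forward
to $\check P_a$ gives $\cO\otimes V\simeq Q\otimes V$. Taking determinants, we
see that $Q$ has finite order.

So a positive multiple of $\rho'(\theta)$ lies in the kernel of
$\Pic(Y')\to\Pic(\check P_a)$. As $Y'$ is normal, this kernel embeds in the
group of Weil divisor classes supported on $Y'\setminus\check P_a$, and is
countable. Also, $\Pic(Y')$ has finitely many elements of each finite order.
Thus $\rho'(S_a)$ is countable. It is a constructible set over an uncountable
algebraically closed field, so it is finite.
\end{proof}

We also need the following consequence of the acyclicity lemma
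\cite[Lemme I.1.8]{PS} and the Auslander--Buchsbaum formula. Let $F$ be a
complex of vector bundles in degrees $0,\dots,n$ on a smooth variety, with
cohomology supported in codimension at least $n$. Then $H^i(F)=0$ for $i<n$,
and every associated point of $H^n(F)$ has codimension exactly $n$.

\begin{proof}[Proof of Proposition~\ref{neutral}]
The morphism $p_1$ is proper and flat of relative dimension $n$. So
$F=Rp_{1*}\cP$ is locally a complex of vector bundles in degrees $0,\dots,n$,
and its formation commutes with base change. Take an irreducible component of
its support, with generic point over $a\in B$. Apply Lemma~\ref{support}(2)
over an uncountable algebraically closed extension of $k(a)$. Together with
Lemma~\ref{delta}, it bounds the dimension of the component by
\[
\dim\overline{\{a\}}+\delta(a)\leq\dim B=\dim P-n .
\]
Hence $F=\cF[-n]$ for a coherent sheaf $\cF$, and the closure of each
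associated point of $\cF$ has dimension $\dim B$.

The fiber of $\cF$ at $\theta$ is $H^n(\check M_a,\cP_\theta)$. By
Lemma~\ref{support}(1) the support of $\cF$ is quasi-finite over $B$. So all
associated points of $\cF$ lie over the generic point of $B$. There $\cP$ is
the Poincar\'e bundle of an abelian variety, and $\cF$ is the skyscraper sheaf
of length one at the origin \cite[\S13]{Mum}. Let $I$ be the ideal of the
closed subscheme $e(B)$. The subsheaf $I\cF$ vanishes at every associated
point of $\cF$, so it is zero.

Thus $\cF=e_*\ell$ for a coherent sheaf $\ell$ on $B$. The fibers
$H^n(\check M_a,\cO)\simeq H^0(\check M_a,\cO)^*$ of $\ell$ are
one-dimensional. Since $B$ is reduced, $\ell$ is a line bundle.
\end{proof}

\subsection{Proofs of the main theorems}\label{end}
Let $a\in B(k)$ be the point defining $\cam$, so that
$\cT_a=\Tors(J_{G,\cam})$ and $\cMd_a=\Higgs_{\check G}(\cam)$. Since $P$ and
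$\check M$ are flat over $B$, Proposition~\ref{neutral} and base change give
\begin{equation}\label{fiber}
Rp_{1*}\bigl(\cP|_{P_a\times\check M_a}\bigr)\simeq e_*(k)[-n]
\quad\text{on }P_a .
\end{equation}
Recall that $\QCoh$ of a gerbe banded by a diagonalizable group is the product
of its weight subcategories, indexed by the characters of the group \cite{BS}.
The weight zero part is $\QCoh$ of the base, and direct image to the base
kills the other parts. We indicate weights by subscripts.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F^{\mu,\gamma}$ be the direct image of $\cP_G$ under
$\cT_a^\mu\times\cMd_a^\gamma\to\cT_a^\mu$. It vanishes for $\mu\neq0$,
because $\check Z$ acts on the bundle by $\mu$. Let
$i\colon[\Spec k/Z]\to\cT_a^0$ be the fiber of the gerbe $\cT^0_a\to P_a$ over
the unit. By \eqref{fiber}, $F^{0,0}\simeq i_*\cO[-n]$.

For any $\gamma$, choose $\xi\in\cTd_a^\gamma(k)$. Translation by $\xi$
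identifies $\cMd^0_a$ with $\cMd^\gamma_a$, and \eqref{act} gives
\[
F^{0,\gamma}\simeq F^{0,0}\otimes\cP_G|_{\cT^0_a\times\xi}
\simeq i_*(k_\gamma)[-n],
\]
where $k_\gamma$ is the representation of $Z$ with character $\gamma$. The
complex $Rp_{1*}\cP_G$ is the product of the $F^{0,\gamma}$. Their weights are
distinct, so it is also their direct sum. Finally, $\bigoplus_\gamma k_\gamma$
is the regular representation of $Z$, which is the direct image of $k$ under
$\Spec k\to[\Spec k/Z]$. Hence $Rp_{1*}\cP_G\simeq e_*(k)[-n]$, and $n=d+zg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
The weights of $\cP_G$ show that $\Phi$ is the product, over all pairs
$(\mu,\gamma)$, of functors
\[
\Phi^{\mu,\gamma}\colon\QCoh(\cT^\mu_a)_{-\gamma}\longrightarrow
\QCoh(\cMd^\gamma_a)_{\mu}.
\]
Choose $\theta_0\in\cT_a^\mu(k)$ and $\xi\in\cTd_a^\gamma(k)$. By \eqref{add}
and \eqref{act},
\[
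\cP_{\theta_0+\theta,\,\xi\cdot m}\simeq
\cP_{\theta,m}\otimes\cP_{\theta,\xi}\otimes\cP_{\theta_0,\,\xi\cdot m}.
\]
So translations and twists by line bundles identify $\Phi^{\mu,\gamma}$ with
$\Phi^{0,0}\colon\QCoh(P_a)\to\QCoh(\check M_a)$.

By \eqref{omega} and Grothendieck duality, $\Phi^{0,0}$ has the left adjoint
\[
\Psi(\mathcal E)=Rp_{1*}(p_2^*\mathcal E\otimes\cP^{-1})[n].
\]
By \eqref{add} and base change, the kernel of $\Psi\circ\Phi^{0,0}$ is the
pullback of $Rp_{1*}\cP[n]$ along the difference map $P_a\times P_a\to P_a$.
By \eqref{fiber} this is the structure sheaf of the diagonal, so
$\Psi\circ\Phi^{0,0}\simeq\mathrm{id}$. For an adjoint pair, the existence of
any such isomorphism implies that the counit is invertible
\cite[Lemma A1.1.1]{Joh}. Hence $\Phi^{0,0}$ is fully faithful, and so is
$\Phi$.
\end{proof}

\appendix

\section{A large open set in the Hitchin base}
The jet count below is of the kind used in \cite[\S4.7]{Ngo} and
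\cite[Appendix C]{Li}. Only first-order jets are needed.

\begin{lemma}\label{big}
There is an open set $U\supset H^\circ$ of $H$, with complement of codimension
at least two, such that for every geometric point $a$ of $U$ the curve
$\cam_a$ is integral and each reflection in $W$ fixes a smooth point of it.
\end{lemma}

\begin{proof}
The discriminant and the $W$-curve $\cam_a$ do not depend on the central
component of $a$. So we may assume that $G$ is semisimple of rank $r\geq1$,
and then all $d_i\geq2$. The set
$X_0=\{x\in X:\cO(l|W|x)\simeq L^{|W|}\}$ is finite because $g\geq1$. Let
$\Sigma$ be the closure of the set of $a$ for which $\Disc(a)$ vanishes to
order at least two either at two distinct points or at a point of $X_0$. Put
$U=H\setminus\Sigma$. It contains $H^\circ$.

The first-order jets in $\mathfrak c$ on which $\Disc$ vanishes are the
tangent vectors to the reduced hypersurface $\{\Disc=0\}$. Over its smooth
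locus they form a set of dimension $2(r-1)$, and over its singular locus a set
of dimension at most $(r-2)+r$. So they have codimension two among all jets.
Since $d_il-4>2g-2$, the linear map taking $a\in H$ to its jets at two
distinct points is surjective. A multiple zero at one given point is therefore
a condition of codimension two, and multiple zeros at two given points are a
condition of codimension four. Pairs of points move in a two-dimensional
family, so $\Sigma$ has codimension at least two.

Let $a\in U$. The curve $\cam_a$ is flat and generically \'etale over $X$,
hence reduced, and $W$ permutes its irreducible components transitively. Let
$C$ be a component. Its degree $b$ over $X$ divides $|W|$. A root $\alpha$
gives a nonzero section of $\pi^*L$ on $C$, whose norm is a nonzero section of
$L^b$. Suppose that all zeros of the norm were multiple zeros of $\Disc(a)$.
Then the norm would have exactly one zero $x$, so $L^b\simeq\cO(lbx)$ and
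$x\in X_0$. This contradicts $a\in U$.

Hence $\alpha$ vanishes at a point $y\in C$ where $\cam_a$ is smooth. The
reflection $s_\alpha$ fixes $y$, so it preserves $C$, the only component
through $y$. Reflections generate $W$, so $C=\cam_a$.
\end{proof}

\section{The codimension of the $\delta$-strata}
The next inequality is the hypothesis made in \cite[\S4.2]{Li}. Its proof
adapts Ng\^o's argument for Lagrangian fibrations \cite{Ngo2} (see also
\cite{AF}), with Riemann--Roch in place of the symplectic form.

\begin{lemma}\label{delta}
For every point $a$ of the scheme $B$ we have
$\dim\overline{\{a\}}+\delta(a)\leq\dim H$.
\end{lemma}

\begin{proof}
Work over an algebraic closure $K$ of $k(a)$. Let $A$ be the largest connected
affine subgroup of $P_a$. By Borel's fixed point theorem, $A$ fixes a point of
the coarse space of $M_a$. Represent this point by a Higgs bundle
$m=(E,\phi)$. Put
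\[
\mathfrak z=\ker(\ad\phi\colon\mathfrak g_E\to\mathfrak g_E\otimes L),
\qquad \mathfrak j=\Lie J_a .
\]
The field $\phi$ is generically regular semisimple, so the canonical map
$\mathfrak j\to\mathfrak z$ is generically an isomorphism. Let $c$ be the
length of its cokernel.

The tangent space of $M$ at $m$ is the first hypercohomology group of the
complex $\mathfrak g_E\to\mathfrak g_E\otimes L$, and it contains
$H^1(\mathfrak z)$. The differential of the orbit map of $m$ is
$H^1(\mathfrak j)\to H^1(\mathfrak z)$, whose kernel has dimension at most
$c$. This kernel contains $\Lie A$, because the orbit map of $A$ factors
through the classifying stack of the finite stabilizer of $m$ in $M_a$. Hence
$\delta(a)\leq c$.

The differential at $\phi$ of the Chevalley map is a map
$\mathfrak g_E\otimes L\to\mathfrak c^L$ which kills the image of $\ad\phi$.
It factors through the torsion-free quotient of the cokernel of $\ad\phi$,
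which the invariant form identifies with $\mathfrak z^*\otimes L$. So the
differential $dh_m$ of the Hitchin map factors through
$H^0(\mathfrak z^*\otimes L)$.

The line bundle $\omega_X\otimes L^{-1}$ has negative degree. So all invariant
polynomials of positive degree vanish on any section of
$\mathfrak z\otimes\omega_X\otimes L^{-1}$. Such a section lies generically in
a Cartan subalgebra, so it is zero. By Serre duality
$H^1(\mathfrak z^*\otimes L)=0$. Proposition~\ref{centralizer}(2) now gives
\[
\operatorname{rank}dh_m\leq\chi(\mathfrak z^*\otimes L)
=\chi(\mathfrak j^*\otimes L)-c=\dim H-c\leq\dim H-\delta(a).
\]

On the other hand, each $k$-derivation $\partial$ of $K$ defines a morphism
$\Spec K[\epsilon]/(\epsilon^2)\to\Spec K$. Composing it with $m$ gives a
tangent vector whose image under $dh_m$ is $\partial(a)\in H\otimes K$. In
characteristic zero these images span a space of dimension
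$\operatorname{trdeg}_k k(a)$. Thus
$\dim\overline{\{a\}}\leq\operatorname{rank}dh_m$.
\end{proof}

\end{document}
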